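\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lin}{\mathrm{Lin}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{\scshape The Largest Eigenvalue of the Conjugate Kernel\\
by Replacing Rows, then Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

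\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Benigni and P\'ech\'e on the largest eigenvalue of $M=\frac1mYY^\top$, where $Y=f(WX/\sqrt{n_0})$ and the matrices $W$ and $X$ have i.i.d.\ entries. The theorem says that this eigenvalue has the same limit as that of a Gaussian linear model with a rank two perturbation. We show, by Lindeberg's method and a smooth maximum suited to rank one updates, that the norm of a matrix with independent and concentrated rows depends asymptotically only on the second moments of a row. Applying this once to the rows and once to the columns gives the theorem, under weaker assumptions than the original ones. The argument uses neither graph enumeration nor a deterministic equivalent of the resolvent, and it is the same with or without outliers.
\end{abstract}

\section{Introduction}

The subject of this article is the top of the spectrum of a random neural network with one layer. Such a network has a weight matrix $W\in\R^{n_1\times n_0}$ and an activation function $f$, which acts entrywise. It sends a data matrix $X\in\R^{n_0\times m}$ to the features $Y=f(WX/\sqrt{n_0})$. Linear regression on these features is governed by the Conjugate Kernel $M=\frac1mYY^\top$. For instance, the largest eigenvalue of $M$ determines the step sizes for which gradient descent is stable.

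When $W$ and $X$ have i.i.d.\ entries and the dimensions are proportional, the limit of the empirical eigenvalue distribution (e.e.d.) of $M$ was found by Pennington and Worah \cite{PW} and by Benigni and P\'ech\'e \cite{BP21}. P\'ech\'e \cite{Pe} identified it with that of a Gaussian linear model. Related results on kernel matrices are due to El Karoui \cite{EK} and, at the edge of the spectrum, to Fan and Montanari \cite{FM}. In \cite{BP22}, Benigni and P\'ech\'e showed that the largest eigenvalue is also described by the linear model, provided that one adds a rank two matrix which depends on the fourth moments of $W$ and $X$. Their proof approximates $f$ by polynomials of growing degree and classifies the graphs and matchings that contribute to $\E\Tr M^q$ for $q\gg\log n_0$. Odd, even and mixed polynomials are treated in turn.

A second line of work starts from the fact that the rows of $Y$ are independent given $X$, as in Louart, Liao and Couillet \cite{LLC} and Fan and Wang \cite{FW}. Wang, Wu and Fan \cite{WWF} prove a deterministic equivalent of the resolvent outside the limiting support and use it to locate outliers. Their application to networks has Gaussian weights and $\E f''(\mathcal N(0,1))=0$. Cranston, Wang, Kemp and Mahoney \cite{CWKM} obtain the two outliers created by $f''$ for Gaussian weights and Gaussian mixture data. For general independent vectors whose quadratic forms concentrate, local laws are proved in \cite{FMPW,MM}, and Tracy--Widom fluctuations at a regular edge in \cite{CL}. These works give information on eigenvectors or fluctuations that we do not seek, and they require a precise description of the resolvent.

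We also condition on $X$, but we never compute the resolvent. We compare largest eigenvalues directly, exchanging one row at a time in the manner of Lindeberg (see \cite{Ch}). No self-consistent equation or regularity of the edge is then needed, and the bulk and the outliers do not have to be studied separately. The smooth maximum that we use is built from the barrier function of Batson, Spielman and Srivastava \cite{BSS}. It is the dual form of the regularized maximum of Allen-Zhu, Liao and Orecchia \cite{ALO}. Barriers were brought to sample covariance matrices by Srivastava and Vershynin \cite{SV}, and Chafa\"i and Tikhomirov \cite{CT} used them to find the exact edges for isotropic vectors. What we add is a two-sided estimate of a rank one update that is accurate enough for a Lindeberg comparison with an arbitrary covariance, and the observation that two such comparisons prove the theorem of \cite{BP22}.

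The results and the plan of the proof are in Section~\ref{sec:model}, and Section~\ref{sec:prelim} contains the concentration estimates. The comparison principle is proved in Section~\ref{sec:compare}, and the second moments of a row of $Y$ are computed in Section~\ref{sec:moments}. Section~\ref{sec:main} puts the two together.

\section{Model and results}\label{sec:model}

Let $W\in\R^{n_1\times n_0}$ and $X\in\R^{n_0\times m}$ be independent matrices, each with i.i.d.\ entries. The two entry distributions are fixed, have finite moments of all orders, and satisfy
\[
\E W_{11}=\E X_{11}=0,\qquad \E W_{11}^3=\E X_{11}^3=0 .
\]
We write $\sigma_w^2,\sigma_x^2>0$ for their variances, and
\[
\kappa_w=\frac{\E W_{11}^4}{\sigma_w^4}-1,\qquad
\kappa_x=\frac{\E X_{11}^4}{\sigma_x^4}-1,\qquad
\kappa=\max(\kappa_w,\kappa_x).
\]
As $n_0\to\infty$ we assume that $n_0/m\to\phi$ and $n_0/n_1\to\psi$ with $\phi,\psi\in(0,\infty)$, and we set $\gamma=\phi/\psi$. The function $f\not\equiv0$ is of class $C^7$, and $f^{(7)}$ grows at most polynomially. With $\sigma=\sigma_w\sigma_x$ and $\mathcal N$ a standard Gaussian variable, we assume $\E f(\sigma\mathcal N)=0$ and put
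\[
\theta_1=\E\big[f(\sigma\mathcal N)^2\big],\qquad
\theta_2=\big(\sigma\,\E f'(\sigma\mathcal N)\big)^2,\qquad
\theta_3=\Big(\frac{\sigma^2}{2}\,\E f''(\sigma\mathcal N)\Big)^2 .
\]
Integration by parts gives $\theta_2=(\E[\mathcal Nf(\sigma\mathcal N)])^2\le\theta_1$.

\begin{remark}
In \cite{BP22} the entries have tails bounded by $e^{-\vartheta t^a}$ with $a>1$, and $f$ is smooth with $\sup_{[-A,A]}|f^{(k)}|\le C_fA^{c_fk}$ for all $k$ and all $A\ge A_0$. These conditions imply our moment and smoothness assumptions.
\end{remark}

We denote by $\lambda_1(\cdot)$ the largest eigenvalue, and we consider
\[
M=\frac1mYY^\top,\qquad Y=f\Big(\frac{WX}{\sqrt{n_0}}\Big),\qquad
Y_0=\sqrt{\theta_1-\theta_2}\,\tilde Z+\sqrt{\frac{\theta_2}{n_0}}\,\tilde W\tilde X .
\]
Here $\tilde Z$, $\tilde W$, $\tilde X$ are independent standard Gaussian matrices of the same sizes as $Y$, $W$, $X$. Let $\mu$ be the limiting e.e.d.\ of $\frac1mY_0Y_0^\top$, which by \cite{BP21,Pe} is the measure used in \cite{BP22}, and let $\mathbf u_+$ be the maximum of its support. The first statement is a case with no outlier.

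\begin{theorem}[\cite{BP22}]\label{thm:edge}
If $\theta_3=0$, then $\lambda_1(M)\to\mathbf u_+$ in probability.
\end{theorem}

The main theorem covers all values of the parameters.

\begin{theorem}[\cite{BP22}]\label{thm:main}
Let $J$ be the $\frac{n_1}2\times\frac m2$ matrix of ones, and set
\[
J_2=\sqrt{\frac{4\theta_3}{n_0}}
\begin{pmatrix}\sqrt{\kappa_w}\,J&0\\0&\sqrt{\kappa_x}\,J\end{pmatrix},
\qquad
M_\Lin=\frac1m(Y_0+J_2)(Y_0+J_2)^\top ,
\]
the block sizes being rounded if $n_1$ or $m$ is odd. There is a bounded deterministic sequence $\Lambda_{n_0}$ such that $\lambda_1(M)-\Lambda_{n_0}$ and $\lambda_1(M_\Lin)-\Lambda_{n_0}$ both tend to $0$ in probability.
\end{theorem}

Classical results on Gaussian matrices then show that this sequence converges, and give its limit. For $x>\mathbf u_+$ let
\[
g_\mu(x)=\int\frac{\mathrm d\mu(t)}{x-t},\qquad
\mathcal D(x)=g_\mu(x)\big(\gamma x g_\mu(x)+1-\gamma\big).
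\]
The function $\mathcal D$ is the $D$-transform of \cite{BGN} evaluated at $\sqrt x$, and it decreases to $0$.

\begin{theorem}\label{thm:limit}
Let $\alpha=\theta_3\kappa/\psi$ and $\alpha_c=\lim_{x\downarrow\mathbf u_+}1/\mathcal D(x)$. Both $\lambda_1(M)$ and $\lambda_1(M_\Lin)$ converge in probability to $\mathcal D^{-1}(1/\alpha)$ if $\alpha>\alpha_c$, and to $\mathbf u_+$ otherwise. When $\theta_2=0$, the limit is
\[
\frac{(\alpha+\theta_1)(\alpha+\gamma\theta_1)}{\alpha}\quad\text{if }\alpha>\theta_1\sqrt\gamma,
\qquad\qquad
\theta_1(1+\sqrt\gamma)^2\quad\text{otherwise}.
\]
\end{theorem}

\begin{remark}
For $\theta_1=1$ the last formula is the one stated in \cite{BP22}. Its dependence on $\theta_1$ is forced by the scaling $f\mapsto cf$. For $\theta_2\ne0$, a description of the limit by the $D$-transform was predicted in \cite{BP22}.
\end{remark}

The proof of Theorem~\ref{thm:main} has three parts.

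\step{A comparison principle.} If a matrix has i.i.d.\ rows whose quadratic forms concentrate, its norm is asymptotically determined by the second moments of a row.

\step{Replacing the rows.} Given $X$, Taylor's formula yields the second moments of a row of $Y$. We may then replace $Y$ by a matrix $Y'$ with conditionally Gaussian rows, in which $f$ and $W$ appear only through $\theta_1,\theta_2,\theta_3$ and $\kappa_w$.

\step{Replacing the columns.} Given the new Gaussian weights, the columns of $Y'$ are i.i.d. Replacing them by Gaussian columns removes $X$ and leaves $Y_0+J_2$, up to rotations.

\smallskip
Beyond textbook facts, this proof quotes only the Efron--Stein inequality in $L^q$ and the bound $O(\sqrt{n_0})$ on the norm of a matrix with i.i.d.\ entries. Both are stated below.

\section{Preliminary steps}\label{sec:prelim}

\subsection{Notation and two standard bounds}

Replacing $f$ by $f(\sigma\,\cdot)$, we assume $\sigma_w=\sigma_x=1$, and we write $n=n_0$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. Symmetric matrices are ordered as quadratic forms.

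For a random variable $F$ and a deterministic $a\ge0$, both depending on $n$, we write $F\prec a$ or $F=O_\prec(a)$ if
\[
\|F\|_{L^q}\le C_{q,\varepsilon}\,n^{\varepsilon}a\qquad\text{for all }q\ge1\text{ and }\varepsilon>0,
\]
with constants that are uniform in all indices. Such bounds can be added and multiplied. They are preserved by conditional expectations and by maxima over polynomially many indices. If $F\prec a$ and $\varepsilon>0$, then $|F|\le n^\varepsilon a$ \emph{with overwhelming probability} (w.o.p.), that is, with probability $1-O(n^{-k})$ for every $k$. By the Borel--Cantelli lemma, almost every realization of $F$ is then a deterministic sequence which is $O_\prec(a)$. We use this when we condition.

We realize all matrices and vectors with i.i.d.\ entries as corners of infinite arrays. By \cite{YBK}, such a matrix has norm $O(\sqrt n)$ almost surely if its dimensions are proportional to $n$ and its entries are centered with a finite fourth moment.

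Let $\zeta=(\zeta_\ell)$ be a finite family of independent variables, and let $\zeta^{(\ell)}$ be obtained by replacing $\zeta_\ell$ with an independent copy. The Efron--Stein inequality in $L^q$ \cite[Theorem 2]{BBLM} gives, for $q\ge2$ and any integrable $F(\zeta)$,
\begin{equation}\label{eq:ES}
\|F(\zeta)-\E F(\zeta)\|_{L^q}\le C_q
\Big\|\Big(\sum_\ell\big(F(\zeta^{(\ell)})-F(\zeta)\big)^2\Big)^{1/2}\Big\|_{L^q}.
\end{equation}
In particular, a sum of $O(n)$ independent centered terms, each $O_\prec(a)$, is $O_\prec(a\sqrt n)$.

\subsection{Concentration of quadratic forms}

\begin{definition}
A random vector $y\in\R^p$ with second moment matrix $\Sigma=\E yy^\top$ is \emph{regular} if $\|\Sigma\|\prec1$ and, uniformly over deterministic symmetric matrices $B$,
\begin{equation}\label{eq:QF}
y^\top By-\Tr\Sigma B\prec\|B\|_F .
\end{equation}
\end{definition}

This is the type of hypothesis used in \cite{WWF,FMPW}. We do not assume that $y$ is centered. If $y$ is regular and $L$ is a deterministic matrix with $\|L\|\prec1$, then $Ly$ is regular, since $\|L^\top BL\|_F\le\|L\|^2\|B\|_F$. A regular vector also satisfies
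\begin{equation}\label{eq:pos}
y^\top By\prec\Tr B\qquad\text{for }B\ge0 .
\end{equation}
By conditioning, \eqref{eq:QF} and \eqref{eq:pos} apply to random matrices $B$ independent of $y$.

\begin{lemma}\label{lem:regular}
Let $y=y(\zeta)$ be a function of independent variables, and let $\Delta$ be the matrix with columns $\Delta_\ell=y(\zeta^{(\ell)})-y(\zeta)$. If $\|\Sigma\|\prec1$ and $\|\Delta\|\prec1$, then $y$ is regular.
\end{lemma}

\begin{proof}
For a unit vector $e$ we have $|\E\, e^\top y|\le\|\Sigma\|^{1/2}$ and $\sum_\ell(e^\top\Delta_\ell)^2\le\|\Delta\|^2$. Hence $e^\top y\prec1$ by \eqref{eq:ES}. Summing over the rows of $B$ gives $|By|^2\prec\|B\|_F^2$. The increments of $y^\top By$ are $2\Delta_\ell^\top By+\Delta_\ell^\top B\Delta_\ell$. As a vector indexed by $\ell$, they have norm at most
\[
2|\Delta^\top By|+\|\Delta^\top B\Delta\|_F\le2\|\Delta\|\,|By|+\|\Delta\|^2\|B\|_F\prec\|B\|_F .
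\]
A second use of \eqref{eq:ES} gives \eqref{eq:QF}.
\end{proof}

For a standard Gaussian vector of dimension $O(n)$, the matrix $\Delta$ is diagonal with entries $O_\prec(1)$. It follows that $\mathcal N(0,\Sigma)$ is regular whenever $\|\Sigma\|\prec1$.

\section{Behavior of the norm when the rows are independent}\label{sec:compare}

In this section $N$ and $p$ are of order $n$. Our goal is the following comparison principle.

\begin{proposition}\label{prop:compare}
Let $V$ and $V'$ be $N\times p$ random matrices with an arbitrary joint law. Suppose that each has i.i.d.\ regular rows, with second moment matrices $\Sigma$ and $\Sigma'$ respectively. If $\|\Sigma-\Sigma'\|\to0$, then $(\|V\|-\|V'\|)/\sqrt N\to0$ in probability.
\end{proposition}

Fix $\delta=1/50$ and $K=N^{1+2\delta}$. For a symmetric $p\times p$ matrix $A$, define
\[
\Phi(A)=\min_{t>\lambda_1(A)}h_A(t),\qquad h_A(t)=t+\frac1K\Tr(t-A)^{-1}.
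\]
The function $h_A$ is strictly convex and tends to infinity at both ends of its domain. Its minimizer $u$ is therefore characterized by
\[
\Tr G^2=K,\qquad\text{where }G=(u-A)^{-1}.
\]
The letters $u$ and $G$ keep this meaning throughout the section. The choice $t=\lambda_1(A)+\sqrt{p/K}$ shows that
\begin{equation}\label{eq:approx}
0\le\Phi(A)-\lambda_1(A)\le2\sqrt{p/K}=O(N^{-\delta}).
\end{equation}
Since $\Phi$ is nondecreasing and $\Phi(A+cI)=\Phi(A)+c$, every vector $v$ satisfies
\begin{equation}\label{eq:crude}
0\le\Phi(A+vv^\top)-\Phi(A)\le|v|^2 .
\end{equation}
The advantage of $\Phi$ is that $\|G\|_F=\sqrt K$ is much smaller than $N$, whatever the spectrum of $A$. Quadratic forms in $G$ thus concentrate, and the next lemma expresses the increment of $\Phi$ through two such forms.

\begin{lemma}\label{lem:update}
Let $v\in\R^p$ satisfy $Q:=v^\top Gv<1$, and set
\[
r=\frac{v^\top G^2v}{K(1-Q)},\qquad\beta=p^{1/6}K^{1/2}r .
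\]
If $\beta\le1/2$, then
\[
r\Big(1-\frac{3\sqrt\beta}{1-Q}\Big)\le\Phi(A+vv^\top)-\Phi(A)\le r .
\]
\end{lemma}

\begin{proof}
As $Q<1$, we have $u>\lambda_1(A+vv^\top)$. For $s\ge0$ put $G_s=(u+s-A)^{-1}$. The Sherman--Morrison formula and the identities $G-G_s=sGG_s$ and $\Tr G^2=K$ give
\begin{equation}\label{eq:split}
h_{A+vv^\top}(u+s)-\Phi(A)=\frac{s^2}{K}\Tr G^2G_s+\frac{v^\top G_s^2v}{K(1-v^\top G_sv)} .
\end{equation}
Taking $s=0$ proves the upper bound.

Adding $vv^\top$ does not decrease any eigenvalue, so $h'_{A+vv^\top}(u)\le0$. The minimizer of $h_{A+vv^\top}$ is thus $u+s$ for some $s\ge0$, which we now fix. Both terms in \eqref{eq:split} are nonnegative, and their sum is at most $r$. Let $x=s\|G\|$, so that $G_s\ge G/(1+x)$ and $G_s^2\ge G^2/(1+x)^2$. By H\"older's inequality,
\[
\Tr G^3\ge\|G\|^2(\Tr G^3)^{1/3}\ge\|G\|^2p^{-1/6}K^{1/2}.
\]
The bound on the first term of \eqref{eq:split} therefore yields $x^2/(1+x)\le\beta$. Hence $x\le1$, and then $x\le\sqrt{2\beta}$. The second term is at least
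\[
\frac{v^\top G^2v}{K(1+x)(1+x-Q)}=\frac{r}{(1+x)\big(1+\frac{x}{1-Q}\big)}\ge r\Big(1-\frac{2x}{1-Q}\Big).\qedhere
\]
\end{proof}

We must now keep $Q$ away from $1$. The idea is that the vectors already in $A$ did not push an eigenvalue past $u$, and that a new vector has nearly the same quadratic form as each of them.

\begin{lemma}\label{lem:gap}
Let $A=\sum_{i=1}^{N-1}v_iv_i^\top$, where the vectors $\sqrt N v_i$ are independent and regular, uniformly in $i$, with the same second moment matrix $\Sigma$. Then $\tau:=\frac1N\Tr\Sigma G$ satisfies $1-\tau\ge N^{-2\delta}$ w.o.p.
\end{lemma}

\begin{proof}
By \eqref{eq:pos}, $|v_i|^2\prec1$ and $(v_i^\top v_j)^2\prec1/N$ for $i\ne j$. Thus $\|A\|_F^2=\sum_{i,j}(v_i^\top v_j)^2\prec N$. So w.o.p.\ $\|A\|_F\le N^{(1+\delta)/2}$, and then $0<u\le\Phi(A)\le N-1$ by \eqref{eq:approx}.

Let $z$ be the smallest point of the grid $K^{-1}\mathbb Z\cap[0,N]$ with $z\ge u$, and put
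\[
A_i=A-v_iv_i^\top,\qquad H=(z-A)^{-1},\qquad H_i=(z-A_i)^{-1},\qquad Q_i=v_i^\top H_iv_i .
\]
Then $0\le H_i\le H\le G$, so $\|H_i\|_F\le\|H\|_F\le\sqrt K$. We have $\Tr(G-H)=(z-u)\Tr GH\le1$. Also $\Tr(H-H_i)\le\|H\|\le\sqrt K$, because $H-H_i$ has rank at most one. Apply \eqref{eq:QF} to $\sqrt Nv_i$ and $(t-A_i)^{-1}\one_{\{t>\lambda_1(A_i)\}}$, with a union bound over $i$ and over the grid points $t$. This shows that w.o.p., for every $i$,
\[
Q_i\ge\frac1N\Tr\Sigma H_i-N^{-1+\delta}\sqrt K\ge\tau-2N^{-1/2+2\delta}.
\]
On the other hand, $1/(1-Q_i)=1+v_i^\top Hv_i$ by the Sherman--Morrison formula, and
\[
\sum_iv_i^\top Hv_i=\Tr AH\le\|A\|_F\sqrt K\le N^{1+3\delta/2}.
\]
For large $N$, some $i$ therefore has $1-Q_i\ge\frac12N^{-3\delta/2}$. We conclude that
\[
1-\tau\ge\tfrac12N^{-3\delta/2}-2N^{-1/2+2\delta}\ge N^{-2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
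Let $A$ be as in Lemma~\ref{lem:gap}. Let $\sqrt Nv$ be regular and independent of $A$, with second moment matrix $\Sigma$. By Lemma~\ref{lem:gap}, \eqref{eq:QF} and \eqref{eq:pos}, we have w.o.p.
\[
1-\tau\ge N^{-2\delta},\qquad|Q-\tau|\le N^{-1/2+2\delta},\qquad v^\top G^2v/K\le N^{-1+\delta}.
\]
On this event, $1-Q\ge\frac12N^{-2\delta}$, $r\le2N^{-1+3\delta}$ and $\beta=O(N^{-1/3+4\delta})$. By Lemma~\ref{lem:update}, the increment of $\Phi$ is $r+O(N^{-7/6+7\delta})$. Replacing $Q$ by $\tau$ in $r$ costs $O(N^{-3/2+7\delta})$. Both errors are $O(N^{-1-\delta})$, since $8\delta<1/6$. We take expectations, using \eqref{eq:crude}, $v^\top G^2v\le K|v|^2$ and $|v|\prec1$ on the exceptional event, and obtain
\begin{equation}\label{eq:increment}
\E\big[\Phi(A+vv^\top)-\Phi(A)\big]
=\E\Big[\frac{\Tr\Sigma G^2}{NK\max(1-\tau,N^{-2\delta})}\Big]+O(N^{-1-\delta}).
\end{equation}
The main term depends on the law of $v$ only through $\Sigma$.

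Let $\Gamma$ be an independent $N\times p$ standard Gaussian matrix. Set $S=V^\top V/N$, and define $S_\Gamma$ in the same way from $\Gamma\Sigma^{1/2}$. Exchange the rows of $V$ for those of $\Gamma\Sigma^{1/2}$ one at a time. At each step, \eqref{eq:increment} applies to the old and to the new row, with $A$ formed from the other $N-1$ rows. Hence $\E\Phi(S)-\E\Phi(S_\Gamma)=O(N^{-\delta})$. Writing $S=\sum_{i=1}^Nv_iv_i^\top$, the Efron--Stein inequality and the bound on $r$ give
\[
\Var\Phi(S)\le\sum_{i=1}^N\E\big(\Phi(S)-\Phi(S-v_iv_i^\top)\big)^2=O(N^{-1+6\delta}),
\]
and likewise for $S_\Gamma$. By \eqref{eq:approx}, $\lambda_1(S)-\lambda_1(S_\Gamma)\to0$ in probability. Taking square roots, $(\|V\|-\|\Gamma\Sigma^{1/2}\|)/\sqrt N\to0$ in probability. The same holds for $V'$ and $\Sigma'$. To finish, note that
\[
\|\Gamma\Sigma^{1/2}-\Gamma(\Sigma')^{1/2}\|\le\|\Gamma\|\,\|\Sigma-\Sigma'\|^{1/2}=o(\sqrt N)
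\quad\text{almost surely.}\qedhere
\]
\end{proof}

\section{Second moment asymptotics when \texorpdfstring{$X$}{X} is fixed}\label{sec:moments}

Given $X$, the rows of $Y$ are independent copies of $y=f(X^\top w/\sqrt n)$, where $w^\top$ is a row of $W$. We write $\E_X$ for the conditional expectation given $X$. Let $x_1,\dots,x_m$ be the columns of $X$, let $\one\in\R^m$ be the vector of ones, and set
\[
d_j=\frac{|x_j|^2}{n}-1,\qquad\rho_{jk}=\frac{x_j^\top x_k}{n}\quad(j\ne k),\qquad d=(d_j)_{j\le m}.
\]
Both $d_j$ and $\rho_{jk}$ are $O_\prec(n^{-1/2})$.

\begin{proposition}\label{prop:moments}
Let $\Sigma=\E_X\,yy^\top$ and
\[
\Sigma'=(\theta_1-\theta_2)I+\frac{\theta_2}{n}X^\top X+\frac{\theta_3\kappa_w}{n}\one\one^\top+\theta_3\,dd^\top .
\]
For almost every $X$, we have $\|\Sigma-\Sigma'\|\to0$ and $\|\Sigma'\|\prec1$, and $y$ is regular given $X$.
\end{proposition}

The two rank one terms of $\Sigma'$ are the origin of the two blocks of $J_2$. Expansions of this kind for Gaussian weights appear in \cite{FW,WWF}. The treatment of the matrix $(\rho_{jk}^2)$ through its fourth power follows El Karoui \cite{EK}.

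\begin{proof}
Put $c_a=\E f^{(a)}(\mathcal N)$, so that $c_0=0$, $c_1^2=\theta_2$ and $c_2^2=4\theta_3$. Fix $j\ne k$, and let
\[
F(s,t)=f(s)f(t),\qquad b_\ell=\frac1{\sqrt n}\begin{pmatrix}X_{\ell j}\\X_{\ell k}\end{pmatrix},\qquad
C=\sum_{\ell=1}^nb_\ell b_\ell^\top=\begin{pmatrix}1+d_j&\rho_{jk}\\\rho_{jk}&1+d_k\end{pmatrix}.
\]
Then $\Sigma_{jk}=\E_XF(\sum_\ell w_\ell b_\ell)$. In each Taylor remainder below, a derivative of order at most seven is evaluated at a point of size $O_\prec(1)$. By polynomial growth, its value is $O_\prec(1)$.

\step{Gaussian weights.} Write $\langle\chi\rangle_C$ for the mean of a function $\chi$ under $\mathcal N(0,C)$. Along $C_t=I+t(C-I)$, the heat equation reads
\begin{equation}\label{eq:heat}
\frac{\mathrm d}{\mathrm dt}\langle\chi\rangle_{C_t}=\langle\mathcal L\chi\rangle_{C_t},\qquad
\mathcal L=\frac12\sum_{a,b=1}^2(C-I)_{ab}\,\partial_a\partial_b .
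\end{equation}
Hence $\langle F\rangle_C=\langle F+\mathcal LF+\frac12\mathcal L^2F\rangle_I+O_\prec(n^{-3/2})$. Since $\langle\partial_1^a\partial_2^bF\rangle_I=c_ac_b$ and $c_0=0$, this is
\begin{equation}\label{eq:gauss}
\langle F\rangle_C=\theta_2\rho_{jk}+\theta_3d_jd_k+2\theta_3\rho_{jk}^2+\frac{c_1c_3}{2}\rho_{jk}(d_j+d_k)+O_\prec(n^{-3/2}).
\end{equation}

\step{General weights.} Let $g_1,\dots,g_n$ be independent standard Gaussian variables. Consider a sum $T=\sum_\ell\zeta_\ell b_\ell$ in which each $\zeta_\ell$ is $w_\ell$ or $g_\ell$, and from which one term may be omitted. If $\chi$ is $C^3$ with derivatives of polynomial growth, then
\begin{equation}\label{eq:clt}
\E_X\chi(T)=\langle\chi\rangle_I+O_\prec(n^{-1/2}).
\end{equation}
Indeed, by Taylor's formula each replacement of a $w_\ell$ by $g_\ell$ costs $O_\prec(n^{-3/2})$. The resulting Gaussian vector has covariance $I+O_\prec(n^{-1/2})$, and \eqref{eq:heat} applies to this covariance too.

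We now make the same replacements in $F$, expanding to fourth order. Let $T_\ell=\sum_{i<\ell}w_ib_i+\sum_{i>\ell}g_ib_i$. The first three moments of $w_\ell$ and $g_\ell$ agree, and $\E w_\ell^4-\E g_\ell^4=\kappa_w-2$. Therefore
\begin{align*}
\Sigma_{jk}-\langle F\rangle_C
&=\sum_\ell\E_X\big[F(T_\ell+w_\ell b_\ell)-F(T_\ell+g_\ell b_\ell)\big]\\
&=\frac{\kappa_w-2}{24}\sum_\ell\E_X\big[(b_\ell\cdot\nabla)^4F(T_\ell)\big]+O_\prec(n^{-3/2})\\
&=\frac{\kappa_w-2}{24n^2}\sum_{a=0}^4\binom4ac_ac_{4-a}\sum_\ell X_{\ell j}^aX_{\ell k}^{4-a}+O_\prec(n^{-3/2}),
\end{align*}
where the last line uses \eqref{eq:clt} for the fourth derivatives of $F$. The terms $a=0,4$ vanish. The sum over $\ell$ is $O_\prec(\sqrt n)$ for $a=1,3$, and is $n+O_\prec(\sqrt n)$ for $a=2$. Thus
\begin{equation}\label{eq:kurt}
\Sigma_{jk}=\langle F\rangle_C+\frac{\theta_3(\kappa_w-2)}{n}+O_\prec(n^{-3/2}).
\end{equation}
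On the diagonal, \eqref{eq:clt} with $\chi(s,t)=f(s)^2$ gives $\Sigma_{jj}=\theta_1+O_\prec(n^{-1/2})$.

\step{From entries to the norm.} Let $D=\diag(d)$. Let $R$ and $E$ be the matrices with zero diagonal and with off-diagonal entries $\rho_{jk}$ and $\rho_{jk}^2-1/n$. By \eqref{eq:gauss} and \eqref{eq:kurt},
\[
\Sigma-\Sigma'=2\theta_3E+\frac{c_1c_3}2(DR+RD)+\mathcal E,
\]
where $\mathcal E$ is symmetric and $\|\mathcal E\|\le\max_j\sum_k|\mathcal E_{jk}|\prec n^{-1/2}$. Almost surely, $\|D\|\to0$ and $R=X^\top X/n-I-D$ has bounded norm. It remains to bound $E$.

We have $E_{jk}\prec n^{-1}$, so $(E^2)_{jj}\prec n^{-1}$. For $j\ne k$, the terms of $(E^2)_{jk}=\sum_{i\ne j,k}E_{ji}E_{ik}$ are $O_\prec(n^{-2})$ and are independent given $x_j,x_k$. Their conditional mean is
\[
\E[E_{ji}E_{ik}\mid x_j,x_k]
=\frac1{n^2}\Big(d_jd_k+2\rho_{jk}^2+\frac{\kappa_x-2}{n^2}\sum_\ell X_{\ell j}^2X_{\ell k}^2\Big)\prec n^{-3}.
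\]
Applying \eqref{eq:ES} conditionally gives $(E^2)_{jk}\prec n^{-3/2}$. Hence $\|E\|^4\le\|E^2\|_F^2\prec n^{-1}$, and $\|\Sigma-\Sigma'\|\to0$ almost surely.

\step{Regularity.} Almost every realization of $X$ also satisfies $\|X\|\prec\sqrt n$, $\max_{\ell,j}|X_{\ell j}|\prec1$ and $|d|\prec1$. Fix one. Then $\|\Sigma'\|\prec1$, and so $\|\Sigma\|\prec1$. Let $t=X^\top w/\sqrt n$, whose entries are $O_\prec(1)$, and let $h_\ell\prec1$ be the change in $w_\ell$ when it is resampled. The matrix $\Delta$ of Lemma~\ref{lem:regular} has entries
\[
\Delta_{j\ell}=f\Big(t_j+\frac{X_{\ell j}h_\ell}{\sqrt n}\Big)-f(t_j)
=f'(t_j)\frac{X_{\ell j}}{\sqrt n}h_\ell+O_\prec(n^{-1}).
\]
The main terms form the matrix $\diag(f'(t))\,X^\top\diag(h)/\sqrt n$, whose norm is $O_\prec(1)$. The remainders form a matrix of Frobenius norm $O_\prec(1)$. Thus $\|\Delta\|\prec1$, and $y$ is regular.
\end{proof}

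\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

Write $V\approx V'$ if $(\|V\|-\|V'\|)/\sqrt n\to0$ in probability. By dominated convergence, it is enough to check this conditionally on almost every realization of some of the variables. Let $\xi_w,\xi_x\in\R^{n_1}$ and $\eta_w,\eta_x\in\R^m$ be standard Gaussian vectors. We take these four vectors and $W,X,\tilde Z,\tilde W,\tilde X$ to be independent.

\step{Replacing the rows.} Set
\[
Y'=\sqrt{\theta_1-\theta_2}\,\tilde Z+\sqrt{\frac{\theta_2}n}\,\tilde WX
+\sqrt{\frac{\theta_3\kappa_w}n}\,\xi_w\one^\top+\sqrt{\theta_3}\,\xi_xd^\top .
\]
Given $X$, the rows of $Y'$ are i.i.d.\ with law $\mathcal N(0,\Sigma')$. Propositions~\ref{prop:compare} and~\ref{prop:moments} give $Y\approx Y'$.

\step{Replacing the columns.} Condition instead on $\tilde W,\xi_w,\xi_x$. The $j$-th column of $Y'$ is $Lz_j$, where
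\[
L=\Big(\sqrt{\theta_1-\theta_2}\,I,\ \ \sqrt{\tfrac{\theta_2}n}\,\tilde W,\ \
\sqrt{\tfrac{\theta_3\kappa_w}n}\,\xi_w,\ \ \sqrt{\tfrac{\theta_3}n}\,\xi_x\Big),
\qquad
z_j=\big(\tilde Z_{\cdot j},\,x_j,\,1,\,\sqrt n\,d_j\big)\in\R^{n_1+n+2}.
\]
Almost surely $\|L\|=O(1)$. The vectors $z_j$ are i.i.d.\ and independent of $L$. We have $\E d_j=0$, $\E[nd_j^2]=\kappa_x$ and $\E[X_{\ell j}d_j]=\E X_{11}^3/n=0$, so that
\[
\E z_jz_j^\top=\diag(I_{n_1},I_n,1,\kappa_x).
\]
The difference matrix $\Delta$ of $z_j$ consists of a diagonal block with entries $O_\prec(1)$, a zero row, and a row with entries $O_\prec(n^{-1/2})$. By Lemma~\ref{lem:regular}, $z_j$ is regular, and hence so is $Lz_j$.

The Gaussian vector $\tilde z_j=(\tilde Z_{\cdot j},\tilde X_{\cdot j},(\eta_w)_j,\sqrt{\kappa_x}(\eta_x)_j)$ has the same second moments as $z_j$. The matrix with columns $L\tilde z_j$ is $Y_0+P$, where
\[
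P=\sqrt{\frac{\theta_3}n}\big(\sqrt{\kappa_w}\,\xi_w\eta_w^\top+\sqrt{\kappa_x}\,\xi_x\eta_x^\top\big).
\]
Proposition~\ref{prop:compare}, applied to the transposes, gives $Y'\approx Y_0+P$.

\step{Rotating the perturbation.} By the law of large numbers, the pair $(\xi_w,\xi_x)/\sqrt{n_1}$ is within $o(1)$ of its Gram--Schmidt orthonormalization. Let $U$ be an orthogonal matrix, depending only on this pair, that sends the orthonormalized pair to the normalized indicator vectors of the two halves of $\{1,\dots,n_1\}$. Define $\hat U$ in the same way from $(\eta_w,\eta_x)/\sqrt m$. Then $\|UP\hat U^\top-J_2\|=o(\sqrt n)$ almost surely.

The matrix $Y_0$ is independent of $(U,\hat U)$, and its law is invariant under orthogonal transformations on both sides. So $\hat Y_0=UY_0\hat U^\top$ has the law of $Y_0$, and
\begin{equation}\label{eq:chain}
Y\approx Y'\approx Y_0+P\approx\hat Y_0+J_2 .
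\end{equation}
The variable $\hat\lambda=\|\hat Y_0+J_2\|^2/m$ has the law of $\lambda_1(M_\Lin)$, and is bounded by a constant with probability tending to one. Hence \eqref{eq:chain} gives $\lambda_1(M)-\hat\lambda\to0$ in probability. Finally, $\hat\lambda$ is independent of $M$. By Fubini's theorem there are numbers $\Lambda_n$ with
\[
\E\min\big(1,|\lambda_1(M)-\Lambda_n|\big)\le\E\min\big(1,|\lambda_1(M)-\hat\lambda|\big)\longrightarrow0 .
\]
Then $\hat\lambda-\Lambda_n\to0$ in probability as well, and in particular $\Lambda_n$ is bounded.\qed

\subsection{Proofs of Theorems \ref{thm:edge} and \ref{thm:limit}}

By \eqref{eq:chain}, it remains to find the limit of $\|Y_0+P\|^2/m$. This involves only Gaussian matrices, and we use two known results.

The first is the corollary to Theorem~1.1 of Bai and Silverstein \cite{BS}. Let $T\ge0$ be a deterministic $n_1\times n_1$ matrix whose e.e.d.\ has a compactly supported limit, and whose norm tends to the maximum of that support. Let $\Gamma$ be an $n_1\times m$ standard Gaussian matrix. Then $\frac1mT^{1/2}\Gamma\Gamma^\top T^{1/2}$ almost surely has the same two properties. Given $\tilde W$, the matrix $Y_0$ has the law of $T^{1/2}\Gamma$ with $T=(\theta_1-\theta_2)I+\theta_2\tilde W\tilde W^\top/n$. This $T$ satisfies the hypotheses almost surely, by the Marchenko--Pastur theorem and \cite{YBK}. Thus $\|Y_0\|^2/m\to\mathbf u_+$ in probability. Since $P=0$ when $\theta_3=0$, Theorem~\ref{thm:edge} follows.

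The second is the phase transition of Benaych-Georges and Nadakuditi \cite{BGN}. Let $B$ be an $n_1\times m$ matrix such that, almost surely, $BB^\top$ has limiting e.e.d.\ $\mu$ and $\|B\|^2\to\mathbf u_+$. Add to it a fixed number of terms $s_a\xi_a\eta_a^\top/\sqrt{n_1m}$, with constants $s_a>0$ and independent standard Gaussian vectors $\xi_a,\eta_a$, independent of $B$. With $s=\max_as_a$, the squared norm of the sum tends to $\mathcal D^{-1}(1/s^2)$ if $s^2>\alpha_c$, and to $\mathbf u_+$ otherwise. (The case $n_1>m$ follows by transposition, which leaves $\mathcal D$ unchanged.) We take $B=T^{1/2}\Gamma/\sqrt m$. Up to an error of norm $o(1)$, the matrix $P/\sqrt m$ is either zero or a perturbation of this form with $s^2=\alpha$. This proves the first part of Theorem~\ref{thm:limit}.

If $\theta_2=0$, then $\mu$ is the Marchenko--Pastur law of shape $\gamma$ dilated by $\theta_1$, and $\mathbf u_+=\theta_1(1+\sqrt\gamma)^2$. The quadratic equation for $g_\mu$ becomes $x\mathcal D=(1+\theta_1\mathcal D)(1+\gamma\theta_1\mathcal D)$. Letting $x\downarrow\mathbf u_+$ gives $\alpha_c=\theta_1\sqrt\gamma$, and setting $\mathcal D=1/\alpha$ gives the stated limit.\qed

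\begin{thebibliography}{CWKM26}\small

\bibitem[ALO15]{ALO} Z. Allen-Zhu, Z. Liao and L. Orecchia, \emph{Spectral sparsification and regret minimization beyond matrix multiplicative updates}, STOC 2015; arXiv:1506.04838.

\bibitem[BS98]{BS} Z. D. Bai and J. W. Silverstein, \emph{No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices}, Ann. Probab. 26 (1998), 316--345.

\bibitem[BSS12]{BSS} J. Batson, D. A. Spielman and N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem[BGN12]{BGN} F. Benaych-Georges and R. R. Nadakuditi, \emph{The singular values and vectors of low rank perturbations of large rectangular random matrices}, J. Multivariate Anal. 111 (2012), 120--135.

\bibitem[BP21]{BP21} L. Benigni and S. P\'ech\'e, \emph{Eigenvalue distribution of some nonlinear models of random matrices}, Electron. J. Probab. 26 (2021).

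\bibitem[BP22]{BP22} L. Benigni and S. P\'ech\'e, \emph{Largest eigenvalues of the conjugate kernel of single-layered neural networks}, arXiv:2201.04753.

\bibitem[BBLM05]{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. 33 (2005), 514--560.

\bibitem[CT18]{CT} D. Chafa\"i and K. Tikhomirov, \emph{On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence}, Probab. Theory Related Fields 170 (2018), 847--889.

\bibitem[Cha06]{Ch} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006), 2061--2076.

\bibitem[CL26]{CL} G. Chen and X. Lyu, \emph{Tracy--Widom law for sample covariance matrices under quadratic form concentration}, arXiv:2610.41416.

\bibitem[CWKM26]{CWKM} C. Cranston, Z. Wang, T. Kemp and M. W. Mahoney, \emph{Eigen-spike emergence and quadratic equivalents for conjugate kernels on nonlinearly separable data}, arXiv:2605.29669.

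\bibitem[EK10]{EK} N. El Karoui, \emph{The spectrum of kernel random matrices}, Ann. Statist. 38 (2010), 1--50.

\bibitem[FMPW26]{FMPW} Z. Fan, R. Ma, E. Paquette and Z. Wang, \emph{Anisotropic local law for non-separable sample covariance matrices}, arXiv:2602.17960.

\bibitem[FM19]{FM} Z. Fan and A. Montanari, \emph{The spectral norm of random inner-product kernel matrices}, Probab. Theory Related Fields 173 (2019), 27--85.

\bibitem[FW20]{FW} Z. Fan and Z. Wang, \emph{Spectra of the conjugate kernel and neural tangent kernel for linear-width neural networks}, NeurIPS 2020; arXiv:2005.11879.

\bibitem[LLC18]{LLC} C. Louart, Z. Liao and R. Couillet, \emph{A random matrix approach to neural networks}, Ann. Appl. Probab. 28 (2018), 1190--1248.

\bibitem[MM26]{MM} R. Ma and T. Misiakiewicz, \emph{The anisotropic local law for sample covariance matrices under quadratic-form concentration}, arXiv:2609.09440.

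\bibitem[P\'ec19]{Pe} S. P\'ech\'e, \emph{A note on the Pennington--Worah distribution}, Electron. Commun. Probab. 24 (2019).

\bibitem[PW17]{PW} J. Pennington and P. Worah, \emph{Nonlinear random matrix theory for deep learning}, NeurIPS 2017.

\bibitem[SV13]{SV} N. Srivastava and R. Vershynin, \emph{Covariance estimation for distributions with $2+\varepsilon$ moments}, Ann. Probab. 41 (2013), 3081--3111.

\bibitem[WWF24]{WWF} Z. Wang, D. Wu and Z. Fan, \emph{Nonlinear spiked covariance matrices and signal propagation in deep neural networks}, arXiv:2402.10127.

\bibitem[YBK88]{YBK} Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, \emph{On the limit of the largest eigenvalue of the large dimensional sample covariance matrix}, Probab. Theory Related Fields 78 (1988), 509--521.

\end{thebibliography}
\end{document}
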